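\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\her}{\operatorname{her}}

\title{Stable rank for C*-algebras of row-finite higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stable rank of the $C^*$-algebra of every row-finite, locally convex higher-rank graph. Values greater than one are given by a formula involving only the finite cofinal quotient graphs. Stable rank one is equivalent to stable finiteness of all quotients together with the vanishing of all index maps. For finite graphs the whole answer is combinatorial, and settles the case left open by Pask, Sierakowski and Sims.
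\end{abstract}

\maketitle

\section*{Introduction}

Rieffel's stable rank \cite{Ri} measures the dimension of a $C^*$-algebra through the density of left invertible columns. For the $C^*$-algebra of a directed graph it is $1$, $2$ or $\infty$, and the graph tells us which \cite{JPS,DHS}. For the $k$-graphs of Kumjian and Pask \cite{KP}, every value occurs. Pask, Sierakowski and Sims \cite{PSS} computed the stable rank for finite, locally convex $k$-graphs that are cofinal or have no cycle with an entrance, and left the other finite $k$-graphs open. For infinite $k$-graphs, Pask \cite{Pa} has since obtained stable rank one when all primitive quotients are AF.

Here we treat all row-finite, locally convex $k$-graphs $\Lambda$. Call a finite set $T$ of vertices a \emph{finite tail} if its complement is a maximal proper saturated hereditary set. The quotient graph $\Lambda_T$ is then finite and cofinal. If it has no cycle with an entrance, then $C^*(\Lambda_T)\cong M_{n_T}(C(\TT^{\ell_T}))$, where $n_T$ counts paths and $\ell_T$ counts colours. We prove the following (Theorems~\ref{thm.general} and~\ref{thm.one}).
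\begin{enumerate}
\item The stable rank of $C^*(\Lambda)$ is infinite if and only if some $\Lambda_T$ has a cycle with an entrance.
\item Otherwise it is either $1$ or
\[
\rho(\Lambda):=\max\Big(\{2\}\cup\Big\{\Big\lceil \frac{\lfloor \ell_T/2\rfloor}{n_T}\Big\rceil+1 : T\text{ a finite tail}\Big\}\Big).
\]
\item It is $1$ if and only if every quotient of $C^*(\Lambda)$ is stably finite and $K_0(I)\to K_0(C^*(\Lambda))$ is injective for every ideal $I$.
\end{enumerate}
For finite graphs, \cite{PSS} already describes stable rank one in terms of cycles, so the answer is entirely combinatorial (Theorem~\ref{thm.finite}). For infinite graphs our criterion (3) is not a combinatorial one. Example~\ref{ex.K} shows that its $K$-theoretic part cannot be omitted.

Our reduction to finite tails belongs with the extension theorems of Nistor \cite{Ni} and Brown \cite{Br}, in which a suitable stable ideal $I$ yields $sr(A)\le\max\{2,sr(A/I)\}$. We argue directly, so that no regularity of the ideal is needed. Stable rank one for \emph{simple} algebras has been derived from almost finiteness \cite{Su} and from comparison and divisibility \cite{Lin}; see also the recent dichotomy of Elek and Tim\'ar for minimal amenable ample groupoids \cite{ET}. Our contribution in (3) is to allow arbitrary ideal structure and arbitrary periodicity.

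Several ideas are borrowed. Augmenting paths are used as in \cite{EL,DZ}, and polynomial growth is exploited in the spirit of \cite{DZ,Na}, although here only the range of the degree cocycle grows polynomially. Treating a neighbourhood of the periodic points by approximation on a torus is suggested by \cite{HW}. The elimination arguments descend from \cite{Wa,Bl}, the spectral cut-offs from \cite{Ro}, and the role of the index map from \cite{LR}.

Section~\ref{sec.back} fixes notation. Section~\ref{sec.finite} analyses finite tails and settles the finite case, independently of what follows. Section~\ref{sec.towers} contains the main technical result, Proposition~\ref{prop.small}. We use it to prove (1) and (2) in Section~\ref{sec.general}, and (3) in Section~\ref{sec.one}. Section~\ref{sec.ex} gives examples.

\section{Background}\label{sec.back}

\subsection{Stable rank}
A column $x$ over a unital $C^*$-algebra $A$ is \emph{left invertible} if $x^*x$ is invertible. The stable rank $sr(A)$ is the least $n$ for which such columns are dense in $A^n$. For any $A$ we have $sr(A)=sr(A^+)$, where $A^+$ is $A$ with a new unit adjoined. We use these facts from \cite{Ri}:
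\begin{enumerate}
\item $sr(M_n(C(\TT^\ell)))=\lceil\lfloor \ell/2\rfloor/n\rceil+1$;
\item stable rank does not increase in quotients, $sr(A\oplus B)=\max\{sr(A),sr(B)\}$, and $sr(\varinjlim A_i)\le\liminf sr(A_i)$;
\item stable rank one is preserved by stable isomorphism and implies stable finiteness.
\end{enumerate}
Here $A$ is \emph{stably finite} if $A\otimes\Kk$ has no infinite projection. We write $\her(a)=\overline{aAa}$, and $\precsim$ for Murray--von Neumann subequivalence. Recall that if $a\ge0$ lies in the ideal generated by a set of projections and $\varepsilon>0$, then $(a-\varepsilon)_+=y^*y$ for a column $y=Py$, where $P$ is a finite direct sum of projections from that set.

\subsection{Higher-rank graphs and finite tails}
We follow the conventions of \cite{RSY,PSS}. Throughout, $\Lambda$ is a row-finite, locally convex $k$-graph. By \cite[Theorem~5.2]{RSY}, the gauge-invariant ideals of $C^*(\Lambda)$ correspond bijectively to the saturated hereditary sets $H\subseteq\Lambda^0$, through
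\[
I_H=\overline{\operatorname{span}}\{s_\alpha s_\beta^*: s(\alpha)=s(\beta)\in H\}.
\]
Moreover $C^*(\Lambda)/I_H\cong C^*(\Lambda\setminus\Lambda H)$, and the quotient graph $\Lambda\setminus\Lambda H$ is row-finite and locally convex. A graph is cofinal exactly when it has no nontrivial saturated hereditary set.

A cycle $\lambda$ has an \emph{entrance} if some $\tau\in r(\lambda)\Lambda$ with $d(\tau)\le d(\lambda^\infty)$ is not an initial segment of $\lambda^\infty$. In a finite graph with no cycle with an entrance, an \emph{initial cycle} is a path $\mu$, possibly a vertex, such that $r(\mu)=s(\mu)$ and $r(\mu)\Lambda^{e_i}=\emptyset$ whenever $d(\mu)_i=0$. Its \emph{colours} are the $i$ with $d(\mu)_i>0$.

\begin{thm}[{\cite[Theorems 2.5 and 4.4, Propositions 2.7 and 3.3, Corollary 3.4]{PSS}}]\label{thm.PSS}
Let $\Gamma$ be a finite, locally convex $k$-graph.
\begin{enumerate}
\item $C^*(\Gamma)$ is stably finite if and only if $\Gamma$ has no cycle with an entrance. It has stable rank one if and only if, in addition, no initial cycle has more than one colour.
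\item If $\Gamma$ is cofinal and has a cycle with an entrance, then $sr(C^*(\Gamma))=\infty$.
\item If $\Gamma$ is cofinal and has no cycle with an entrance, then it has an initial cycle $\mu$, and $C^*(\Gamma)\cong M_n(C(\TT^\ell))$. Here $\ell$ is the number of colours of $\mu$ and $n=|\Gamma^{\le(|\Gamma^0|,\dots,|\Gamma^0|)}|$.
\end{enumerate}
\end{thm}

In (3), the decomposition of \cite{PSS} has a single summand because every vertex projection is full.

For a finite tail $T$, with complement $H$, we put $\Lambda_T:=\Lambda\setminus\Lambda H$ and write $q_T:C^*(\Lambda)\to C^*(\Lambda_T)$ for the quotient map. When (3) applies to $\Lambda_T$ we denote the two integers by $n_T$ and $\ell_T$. Every nonempty finite graph has a finite tail, and a finite tail of a quotient graph of $\Lambda$ is a finite tail of $\Lambda$.

\subsection{Groupoids}\label{sec.gpd}
Let $X$ be a second-countable, locally compact, totally disconnected Hausdorff space, with an action $\sigma$ of $\NN^k$ by local homeomorphisms. Its Deaconu--Renault groupoid
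\[
G=\{(x,m-n,y):\sigma^mx=\sigma^ny\}
\]
is ample and amenable \cite{SW}. The arrow $(x,g,y)$ has range $x$, source $y$ and degree $g$. For $K\subseteq G$ and $F\subseteq X$ we put $KF:=r(K\cap s^{-1}(F))$, so $GF$ is the union of the orbits that meet $F$. \emph{Bisections} are always compact and open, and we identify them with their characteristic functions. There are only countably many.

For $O\subseteq X$ open, $A_O:=C^*(G|_O)$ is a hereditary subalgebra of $C^*(G)$. If $Y\subseteq O$ is relatively closed and $G|_O$-invariant, then $A_Y:=C^*(G|_Y)$ equals $A_O/A_{O\setminus Y}$. By \cite{Fa,We}, $\Lambda$ embeds in a row-finite $k$-graph without sources, in such a way that $C^*(\Lambda)$ is the corner determined by $\sum_{v\in\Lambda^0}s_v$. The path groupoid of \cite{KP} therefore gives a gauge-equivariant isomorphism $C^*(\Lambda)\cong A_O$ for suitable $X$ and $O$.

Put $\one=(1,\dots,1)$, and let $G_h$ consist of the arrows $(x,m-n,y)$ with $\sigma^mx=\sigma^ny$ and $m,n\le h\one$. These open sets exhaust $G$, and $G_h^{-1}=G_h$ and $G_hG_{h'}\subseteq G_{h+h'}$. Also,
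\begin{equation}\label{eq.shift}
(x,g,y)\in G_h\text{ and }m\ge h\one\quad\Longrightarrow\quad\sigma^{m+g}x=\sigma^my.
\end{equation}

For $\varphi,\psi\in C_c(X,\NN)$, write $\varphi\preceq\psi$ if there are bisections $B_i$ with $\varphi=\sum_i1_{s(B_i)}$ and $\sum_i1_{r(B_i)}\le\psi$. This is the preorder of the type semigroup \cite{BL}. It is additive, and implies subequivalence of the corresponding direct sums of projections. We write $[W]$ for $1_W$ in such inequalities. The function
\[
\sigma^m_*\varphi(z):=\sum_{\sigma^mx=z}\varphi(x)
\]
lies in $C_c(X,\NN)$, and $\varphi\preceq\sigma^m_*\varphi\preceq\varphi$.

We will twice use the following observation. Suppose that compact open sets $W_i$ decrease to $W_\infty$, that finitely many $c_m\in\NN$ are given, and that $\psi\in C_c(X,\NN)$. Then
\begin{equation}\label{eq.dini}
\sum_mc_m\sigma^m_*1_{W_\infty}\le\psi\quad\Longrightarrow\quad\sum_mc_m\sigma^m_*1_{W_i}\le\psi\ \text{ for large }i.
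\end{equation}
Indeed, the sets on which the second inequality fails are compact and decrease to $\emptyset$.

\section{Stable rank in the finite case}\label{sec.finite}

Until Theorem~\ref{thm.finite}, $\Lambda$ may be infinite, and we assume that no $\Lambda_T$ has a cycle with an entrance. Put $A=C^*(\Lambda)$. For each finite tail $T$ choose an initial cycle $\mu$ of $\Lambda_T$, and set
\[
v=r(\mu),\qquad S=s_\mu,\qquad p_T=s_v-SS^*\in A.
\]
Since $S^*S=s_v$ and each $C^*(\Lambda_{T'})$ is finite, $q_{T'}(p_T)=0$ for all finite tails $T'$. We begin with two lemmas about $S$.

\begin{lemma}\label{lem.S}
With notation as above:
\begin{enumerate}
\item if $a\in\ker q_T$, then $S^{*m}a\to0$ and $aS^m\to0$ as $m\to\infty$;
\item for every $a\in A$, the set $\{S^{*m}aS^m:m\ge1\}$ is relatively compact.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). It suffices to show that $S^{*m}s_\alpha=0$ for large $m$ when $r(\alpha)=v$ and $s(\alpha)\notin T$. If $d(\mu)_i=0$, then no edge in $v\Lambda^{e_i}$ has source in $T$. Since $\Lambda^0\setminus T$ is saturated, $v\Lambda^{e_i}=\emptyset$. Hence $d(\alpha)\le md(\mu)$ for large $m$. Since $\Lambda^0\setminus T$ is hereditary, $\alpha$ is not an initial segment of $\mu^m$. So $S^{*m}s_\alpha=0$.

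(2). We may assume that $a=s_\alpha s_\beta^*$. Put $\lambda=\mu^m$. Expanding twice over minimal common extensions, $\lambda\alpha'=\alpha\lambda'$ and $\beta\lambda'\gamma=\lambda\delta$, writes $s_\lambda^*as_\lambda$ as a sum of terms $s_{\alpha'\gamma}s_\delta^*$. Here $d(\alpha')\le d(\alpha)$ and $d(\lambda')=d(\lambda)+d(\alpha')-d(\alpha)\le d(\lambda)$. Therefore
\begin{align*}
d(\gamma)&=(d(\lambda)-d(\beta\lambda'))\vee0\le d(\alpha)-d(\alpha'),\\
d(\delta)&=(d(\beta\lambda')-d(\lambda))\vee0\le d(\beta).
\end{align*}
Both $\alpha'\gamma$ and $\delta$ have range $v$. By row-finiteness, our bounded set lies in a finite-dimensional subspace.
\end{proof}

\begin{lemma}\label{lem.large}
Let $c\in M_n(A^+)$ be positive, with full image in $M_n(C^*(\Lambda_T))$. Then $\her(c)$ contains a projection equivalent to $p_T$.
\end{lemma}
\begin{proof}
Write $p=p_T$. By fullness there are $w_1,\dots,w_t\in A^n$ such that the elements $c_{ij}:=w_i^*cw_j$ satisfy $\sum_ic_{ii}\in s_v+\ker q_T$. By Lemma~\ref{lem.S}(2), there is an infinite set $E\subseteq\NN$ along which each $S^{*m}c_{ii}S^m$ converges. By Lemma~\ref{lem.S}(1), the limits sum to $s_v$.

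For $m_1<\dots<m_t$ in $E$, put $w=\sum_iw_iS^{m_i}p$. If $m_1$ is large, the diagonal terms of $w^*cw$ sum to within $1/4$ of $p$. For $i<j$, the element $pS^{*m_i}c_{ij}$ lies in $\ker q_T$, so $pS^{*m_i}c_{ij}S^{m_j}p\to0$ as $m_j\to\infty$. Choosing the $m_i$ successively, we obtain $\|w^*cw-p\|<1$. Taking inverses in $pAp$, the partial isometry $c^{1/2}w(w^*cw)^{-1/2}$ has initial projection $p$ and final projection in $\her(c)$.
\end{proof}

\begin{prop}\label{prop.reduce}
Let $J$ be the gauge-invariant ideal of $A$ generated by all the $p_T$.
\begin{enumerate}
\item $A/J$ has mutually orthogonal gauge-invariant ideals $D_T$ such that $q_T$ induces an isomorphism $D_T\cong C^*(\Lambda_T)$.
\item $sr(A)\le\max\{2,sr(A/J)\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1). Let $D_T$ be the ideal of $A/J$ generated by $s_v$. Modulo $J$ we have $s_v=S^mS^{*m}$ for all $m\ge1$. So $D_T$ annihilates $(\ker q_T)/J$, by Lemma~\ref{lem.S}(1). As $q_T(s_v)$ is full, $q_T$ is bijective on $D_T$. The $D_T$ are thus distinct minimal nonzero gauge-invariant ideals, and so they are orthogonal.

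(2). Let $n\ge\max\{2,sr(A/J)\}$ and $x\in(A^+)^n$. After a small perturbation, $|x|$ is invertible modulo $J$. For small $\varepsilon>0$ we then have $a:=(2\varepsilon-|x|)_+\in J$. Put $b=(\varepsilon-|x^*|)_+\in M_n(A^+)$. In an irreducible representation of $M_n(C^*(\Lambda_T))$, the rank of $xx^*$ is at most $n_T<nn_T$. So $b$ has full image in this algebra, for every $T$.

If $P\in\her(b)$ is a projection in $M_n(J)$, then $(1-P)b(1-P)\in\her(b)$ has the same images as $b$. Repeated use of Lemma~\ref{lem.large} therefore shows that every finite direct sum of projections $p_T$, with repetitions allowed, is equivalent to a projection in $\her(b)$. Hence there is $y\in\overline{b(A^+)^n}$ with $y^*y=(a-\varepsilon/2)_+$.

Let $g(t)=(t-\varepsilon)_+/t$ and $x_0=xg(|x|)$. Then $\|x-x_0\|\le\varepsilon$ and $bx_0=0$, so
\[
(x_0+y)^*(x_0+y)=(|x|-\varepsilon)_+^2+(3\varepsilon/2-|x|)_+.
\]
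This is invertible, and $\|x-(x_0+y)\|\le\varepsilon+(3\varepsilon/2)^{1/2}$.
\end{proof}

\begin{thm}\label{thm.finite}
Let $\Lambda$ be a finite, locally convex $k$-graph.
\begin{enumerate}
\item If some $\Lambda_T$ has a cycle with an entrance, then $sr(C^*(\Lambda))=\infty$.
\item If $\Lambda$ has no cycle with an entrance and no initial cycle with more than one colour, then $sr(C^*(\Lambda))=1$.
\item In all other cases, $sr(C^*(\Lambda))=\rho(\Lambda)$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm.PSS}, applied to $\Lambda$ and its quotients $\Lambda_T$, gives (1), (2) and the lower bound in (3). For the upper bound, use Proposition~\ref{prop.reduce}. If the quotient of $A/J$ by $\bigoplus_TD_T$ were nonzero, it would be the algebra of a finite quotient graph. That graph would have a finite tail $T$, and $q_T$ would vanish on $D_T$, which is absurd. So $A/J=\bigoplus_TD_T$, and $sr(A)\le\rho(\Lambda)$.
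\end{proof}

\section{Comparison and towers}\label{sec.towers}

In this section $G$ is any groupoid as in Section~\ref{sec.gpd}, and
\[
N:=3\cdot2^k+k+10.
\]
Our aim is to find large projections that are almost orthogonal to a given element. We first need a comparison result.

\begin{lemma}\label{lem.comp}
Let $W,D_1,D_2\subseteq X$ be compact and open, and let $n\ge1$. If $2n[W]\preceq n[D_j]$ for $j=1,2$, then $[W]\preceq[D_1]+[D_2]$.
\end{lemma}
\begin{proof}
The union of the bisections witnessing the $j$th hypothesis is a compact open set $K_j$, with sources in $W$ and ranges in $D_j$, such that $|K_jF|\ge2|F|$ for all finite $F\subseteq W$. Choose $h$ with $K_1,K_2\subseteq G_h$. For $L\ge1$ put $H=(2L+1)h$ and $\Phi=\{0,\dots,2H\}^k$. Fix $L$ so large that $2^L\ge|\Phi|^2$.

Regard $K_1$ as the edge set of a locally finite bipartite multigraph with sides $W$ and $D_1$. Bisections in $K_1$ are matchings. Call a simple path \emph{short} if it has fewer than $2L$ edges. Thickening its edges to small bisections places any short path in a compact open family of pairwise disjoint paths. There are countably many such families, and we list each infinitely often.

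Start with the empty matching. At stage $i$, switch the current matching along every path of the $i$th family that is augmenting for it. The result $M_i$ is again a bisection, and matched vertices stay matched. Whenever an edge is switched, a new vertex within distance $2L$ of it becomes matched. So each edge is switched finitely often, and the $M_i$ converge pointwise to a matching $M_\infty$ with no short augmenting path. The sets $W_i=W\setminus s(M_i)$ decrease to the set $W_\infty$ of vertices of $W$ left unmatched by $M_\infty$.

Let $F_0\subseteq W_\infty$ be finite. For $j<L$, define $F_{j+1}\subseteq W$ to be the set of $M_\infty$-partners of the points of $K_1F_j$. All these points are matched, since there is no short augmenting path. So $|F_{j+1}|\ge2|F_j|$, and $|K_2F_L|\ge2^L|F_0|$. Moreover $K_2F_L\subseteq D_2\cap G_HF_0$. Taking $F_0=W_\infty\cap(\sigma^{H\one})^{-1}(z)$ for each $z\in X$, and using \eqref{eq.shift}, gives
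\[
|\Phi|^2\,\sigma^{H\one}_*1_{W_\infty}\le\sum_{m\in\Phi}\sigma^m_*1_{D_2}.
\]
By \eqref{eq.dini}, the same holds for some $W_i$. At each point, select the first largest summand on the right. This decomposes $\sigma_*^{H\one}1_{W_i}$ as $\sum_{m\in\Phi}\varphi_m$, with $\varphi_m\in C_c(X,\NN)$ and $|\Phi|\varphi_m\le\sigma^m_*1_{D_2}$. Apply $\sigma_*^{2H\one-m}$, sum over $m$ and divide by $|\Phi|$ to get
\[
\sum_{m\in\Phi}\sigma_*^{2H\one-m}\varphi_m\le\sigma_*^{2H\one}1_{D_2}.
\]
Thus $[W_i]\preceq[D_2]$, while $M_i$ witnesses $[W\setminus W_i]\preceq[D_1]$.
\end{proof}

For the next two results, fix a compact open set $U\subseteq X$ and a column $l\in(A_U)^N$ of locally constant, compactly supported functions. Choose a compact open set $K=K^{-1}\subseteq G|_U$ containing $U$ and their supports. Call a finite set $F\subseteq U$ \emph{F\o lner} if it lies in one orbit and $|KF|<10|F|$.

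\begin{lemma}\label{lem.local}
There are countably many families $\mathcal F$ of finite subsets of $U$, together containing every F\o lner set, each with the following property. For every compact open $W\subseteq U$ and $\eta>0$, there are a compact open $C\subseteq W$ and a projection $P\in M_N(A_C)$ such that
\[
\|l^*P\|<\eta,\qquad 1_C\oplus1_C\oplus1_C\precsim P,
\]
and every member of $\mathcal F$ contained in $W$ is contained in $C$.
\end{lemma}
\begin{proof}
Fix a F\o lner set $F$ and $y_0\in F$. Put $u=|F|$ and $t=|KF|<10u$. Choose bisections $B_1,\dots,B_t\subseteq G|_U$ with a common source $V_0\ni y_0$ and disjoint ranges, such that the points $B_iy_0$ enumerate $KF$ and the first $u$ enumerate $F$. Let $\beta'$ be the row $(B_1,\dots,B_t)$, and let $\beta$ be the $N\times Nu$ matrix $1_N\otimes(B_1,\dots,B_u)$.

The isotropy group at $y_0$ is isomorphic to $\ZZ^d$ for some $d\le k$. Choose bisections $Z_1,\dots,Z_d\subseteq G|_U$ of constant degree around the elements of a basis. For $g\in\ZZ^d$ put $Z^g=Z_1^{g_1}\cdots Z_d^{g_d}$, with $Z^0=U$. For a matrix $q=\sum_gq_gz^g$ of trigonometric polynomials on $\TT^d$, put $q(Z)=\sum_gq_gZ^g$.

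Every arrow from $y_0$ to a point of $KF$ lies in some $B_iZ^g$. So there is a $t\times Nu$ polynomial matrix $p$ such that $l^*\beta$ and $\beta'p(Z)$ agree on $s^{-1}(y_0)$. Both are locally constant and compactly supported, so
\begin{equation}\label{eq.model}
l^*\beta1_{V_1}=\beta'p(Z)1_{V_1}
\end{equation}
for some compact open $V_1$ with $y_0\in V_1\subseteq V_0$. Let $Y$ be the compact set of points of $V_1$ fixed by all the $Z_j$. Put $F(y)=\{B_1y,\dots,B_uy\}$ and $\mathcal F=\{F(y):y\in Y\}$. Then $F\in\mathcal F$. There are only countably many possibilities for the $B_i$, the $Z_j$ and $V_1$, and hence for $\mathcal F$.

At each point of $Y$, a word in the $Z_j^{\pm1}$ contains the same arrow as the corresponding $Z^g$. So the two agree on sources near $Y$. Consequently any identity between polynomial matrices survives substitution of $Z$, provided we multiply on the right by $1_V$ with $V$ in a small enough neighbourhood of $Y$. For such $V$ we also have
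\begin{equation}\label{eq.norm}
\|q\|<\kappa\quad\Longrightarrow\quad\|q(Z)1_V\|<\kappa,
\end{equation}
where the neighbourhood depends on $q$ and $\kappa$. To see this, take $\|q\|<\kappa'<\kappa$ and truncate the Fourier series of the smooth function $(\kappa'^2-q^*q)^{1/2}$. This gives polynomial matrices $q_1,q_2$ with $\kappa'^2-q^*q=q_1^*q_1+q_2$, where the coefficients of $q_2$ have arbitrarily small $\ell^1$-norm. Substituting $Z$ yields \eqref{eq.norm}.

Now fix $W$ and $\eta$, and put $m=3\cdot2^ku$. The $Nu\times(t+m)$ matrices of less than full rank form a finite union of manifolds of real codimension at least $2(Nu-t-m+1)>d$. So the function $(p^*,0)$ on $\TT^d$ can be approximated by one of full rank everywhere. Apply the Gram--Schmidt process, keep the last $m$ columns, and approximate by polynomials. We obtain an $Nu\times m$ polynomial matrix $\xi$ with
\[
\|\xi^*\xi-1\|<1/2,\qquad\|p\xi\|<\eta/2.
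\]
Say its exponents lie in $[-R,R]^d$.

The set $Y'=\{y\in Y:F(y)\subseteq W\}$ is compact, and is fixed pointwise by the $Z^g$. If it is empty, take $C=\emptyset$ and $P=0$. Otherwise, for a compact open neighbourhood $V_2$ of $Y'$, put
\[
V=\bigcup_{\|g\|_\infty\le R}Z^gV_2,\qquad V'=\bigcup_{\|g\|_\infty\le2R}Z^gV_2,\qquad C=\bigcup_{i\le u}B_iV'.
\]
Take $V_2$ so small that $V'\subseteq V_1$ and $C\subseteq W$, and that the finitely many identities and instances of \eqref{eq.norm} used below hold. Then $C$ contains $F(y)$ for all $y\in Y'$. The set $V'$ is the union of the sets $Z^gV$ with $g\in\{\pm R\}^d$, so $[C]\preceq2^ku[V]$.

Put $w=\beta\xi(Z)1_V$. Since $\xi(Z)1_V=1_{V'}\xi(Z)1_V$, we have $1_Cw=w$. By \eqref{eq.model} and \eqref{eq.norm}, $w^*w\ge\frac12(1_V\otimes1_m)$ and $\|l^*w\|<\eta/2$. So the range projection $P$ of $w$ lies in $M_N(A_C)$, is equivalent to $1_V\otimes1_m$, and satisfies $\|l^*P\|<\eta$.
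\end{proof}

\begin{prop}\label{prop.castle}
For every $\delta>0$ there are a compact open $C\subseteq U$, an integer $n\ge1$ and a projection $P\in M_N(A_U)$ such that
\[
\|l^*P\|<\delta,\qquad1_C\oplus1_C\oplus1_C\precsim P,\qquad5n[U\setminus C]\preceq n[U].
\]
\end{prop}
\begin{proof}
Put $W_0=U$. Apply Lemma~\ref{lem.local} to the $i$th family, with $W=W_{i-1}$ and $\eta=2^{-i}\delta$, to get $C_i$ and $P_i$, and put $W_i=W_{i-1}\setminus C_i$. The $P_i$ are mutually orthogonal. So for every $i$ the first two conditions hold for $C=U\setminus W_i$ and $P=P_1+\dots+P_i$.

The set $W_\infty=\bigcap_iW_i$ contains no F\o lner set. Hence $|KF|\ge10|F|$ for all finite $F\subseteq W_\infty$. Choose $h$ with $K\subseteq G_h$, and choose $L$ so large that
\[
\Phi=\{h,\dots,h+L\}^k\quad\text{and}\quad\Phi'=\{0,\dots,2h+L\}^k
\]
satisfy $|\Phi'|\le2|\Phi|$. Fix $z\in X$, and define finitely supported functions on $W_\infty$ and on $U$, respectively, by
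\[
\varphi(y)=|\{m\in\Phi:\sigma^my=z\}|,\qquad\varphi'(x)=|\{m\in\Phi':\sigma^mx=z\}|.
\]
By \eqref{eq.shift}, $K\{\varphi\ge j\}\subseteq\{\varphi'\ge j\}$ for all $j\ge1$. Summing cardinalities over $j$ gives $10\sum\varphi\le\sum\varphi'$. That is,
\[
10\sum_{m\in\Phi}\sigma^m_*1_{W_\infty}\le\sum_{m\in\Phi'}\sigma^m_*1_U.
\]
By \eqref{eq.dini}, $10|\Phi|[W_i]\preceq2|\Phi|[U]$ for large $i$. Take $n=2|\Phi|$.
\end{proof}

\begin{defn}
Let $O\subseteq X$ be open. A \emph{tower} in $O$ with \emph{base} $V$ consists of bisections $B_1=V,B_2,\dots,B_N\subseteq G|_O$ with source $V$ and disjoint ranges, called its \emph{levels}. We call $O$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] every orbit that meets $O$ does so in at least $N$ points; and
\item[(A2)] there is no nonempty compact $G|_O$-invariant set $Y\subseteq O$ such that $1_{2n}\precsim1_n$ over $A_Y$ for some $n\ge1$.
\end{enumerate}
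\end{defn}

\begin{prop}\label{prop.small}
Let $O$ be admissible, and let $V$ be the base of a tower in $O$. For every $l\in A_O1_V$ and $\delta>0$ there is $w\in A_O$ with $w^*w=1_V$ and $\|l^*w\|<\delta$.
\end{prop}
\begin{proof}
We may assume that $l$ is locally constant and compactly supported. Choose a compact open $U_0\subseteq O$ with $l=1_{U_0}l$. By (A1), finitely many bases of towers cover $U_0$. List these towers after the given one. From each base in turn, delete the points $y$ for which some $B_iy$ lies in a level already retained. The deleted points lie in the orbits of earlier bases. So the union of what remains is a tower $B_1,\dots,B_N$ whose base $U$ satisfies $V\subseteq U$ and $U_0\subseteq GU$. Enlarge $U_0$ to contain its levels.

Apply Proposition~\ref{prop.castle} to the column $(B_i^*l)_i\in(A_U)^N$, and conjugate the resulting projection by the row $(B_1,\dots,B_N)$. We get $C\subseteq U$, $n\ge1$ and a projection $P\in A_{U_0}$ such that $\|l^*P\|<\delta$, three copies of $1_C$ are subequivalent to $P$, and $W:=U\setminus C$ satisfies
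\begin{equation}\label{eq.W}
5n[W]\preceq n[W]+n[C].
\end{equation}

We claim that for any compact open $U_1$ with $U\subseteq U_1\subseteq O\cap GU$, there is a compact open $Q\subseteq O_1:=(O\cap GU)\setminus U_1$ with $U\subseteq G(C\cup Q)$. If not, then by compactness $Y:=U_1\setminus G(C\cup O_1)$ is nonempty. It is compact and $G|_O$-invariant. The image $f$ of $1_U$ in $A_Y$ is full, and \eqref{eq.W} gives $f\otimes1_{5n}\precsim f\otimes1_n$. So every multiple of $f$, and hence $1_{2n}$, is subequivalent to $f\otimes1_n\le1_n$. This contradicts (A2).

Applying the claim twice gives disjoint compact open sets $Q_1,Q_2\subseteq O\setminus U_0$ with $U\subseteq GD_j$, where $D_j=C\cup Q_j$. Choose $t\ge1$ with $[W]\preceq t[D_j]$ for $j=1,2$. Iterating \eqref{eq.W},
\[
(4t+1)n[W]\preceq n[W]+tn[C]\preceq2tn[D_j].
\]
Lemma~\ref{lem.comp} now gives $[V]\preceq[C]+[W]\preceq3[C]+[Q_1]+[Q_2]$. So $1_V\precsim P+1_{Q_1\cup Q_2}$. Since $l^*1_{Q_1\cup Q_2}=0$, any partial isometry implementing this subequivalence serves as $w$.
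\end{proof}

\section{Stable rank in the row-finite case}\label{sec.general}

We first deal with large orbits, and then separate them from the small finite tails.

\begin{prop}\label{prop.two}
If $O$ is admissible, then $sr(A_O)\le2$.
\end{prop}
\begin{proof}
Put $A=A_O$. Call a projection $f\in A$ \emph{good} if the pairs $(x_1,x_2)$ for which $x_1^*x_1+x_2^*x_2$ is invertible in $fAf$ are dense in $fAf\oplus Af$. Suppose that $f$ is good, and let $e=1_V$ be orthogonal to $f$, where $V$ is the base of a tower. We show that $e+f$ is good.

Write a pair for $e+f$ as a $3\times2$ matrix, with rows in $eA$, $fA$, $A$ and columns in $Ae$, $Af$. Let $l$ be its $(3,1)$ entry. Given $\eta>0$, Proposition~\ref{prop.small} provides $w$ such that $w^*(l+\eta w)=\eta e+w^*l$ is invertible in $eAe$. Replace $l$ by $l+\eta w$. Adding a multiple of the third row to the first now makes the $(1,1)$ entry equal to $e$. Further elementary operations clear the rest of the first row and column. What remains lies in $fAf\oplus Af$, and a small perturbation makes it left invertible. Undoing the operations shows that $e+f$ is good.

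By (A1), every compact open $U\subseteq O$ is a finite disjoint union of bases, so $1_U$ is good. Any element of $(A^+)^2$ can be approximated by one with nonzero scalar part. After multiplication by a matrix in $GL_2(\CC)$, that element can be approximated by a column $(x_1+1-1_U,x_2)$ with $x_1\in A_U$ and $x_2\in A1_U$. Since $1_U$ is good, such a column is a limit of left invertible ones.
\end{proof}

\begin{lemma}\label{lem.fd}
Every finite-dimensional irreducible representation $\pi$ of $C^*(\Lambda)$ factors through $q_T$ for some finite tail $T$.
\end{lemma}
\begin{proof}
The set $T=\{v:\pi(s_v)\ne0\}$ is finite and has saturated hereditary complement. Passing to the quotient graph, we may assume that $T=\Lambda^0$. Let $\gamma$ be the gauge action. The gauge-invariant ideal $\bigcap_z\ker(\pi\circ\gamma_z)$ contains no vertex projection, so it is zero. Hence $\pi$ is isometric on gauge-invariant elements, and is nonzero on every nonzero gauge-invariant ideal $I$. By averaging, $I$ has a gauge-invariant approximate unit $(u_i)$. Then $\|1-u_i\|=\|1-\pi(u_i)\|\to0$, so $I=C^*(\Lambda)$. Thus $T$ is a finite tail.
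\end{proof}

\begin{thm}\label{thm.general}
Let $\Lambda$ be a row-finite, locally convex $k$-graph. If $\Lambda_T$ has a cycle with an entrance for some finite tail $T$, then $sr(C^*(\Lambda))=\infty$. Otherwise $sr(C^*(\Lambda))$ is either $1$ or $\rho(\Lambda)$.
\end{thm}
\begin{proof}
The first assertion follows from Theorem~\ref{thm.PSS}. In the other case, the same theorem shows that a stable rank different from $1$ is at least $\rho(\Lambda)$. With the notation of Proposition~\ref{prop.reduce}, it remains to show that $B:=A/J$ has stable rank at most $\rho(\Lambda)$.

Let $D=\bigoplus_{n_T<N}D_T$, and let $I$ be the intersection of the kernels in $B$ of the $q_T$ with $n_T<N$. Then $D\cap I=0$. The algebra $B/I$ has a separating family of representations of dimension less than $N$, so all of its irreducible representations have dimension less than $N$. By Lemma~\ref{lem.fd}, no irreducible representation of $B$ of dimension less than $N$ vanishes on $D$. Hence $B=D\oplus I$, and $I\cong B/D$ has no nonzero representation of dimension less than $N$. Clearly $sr(D)\le\rho(\Lambda)$.

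If $B/D$ is nonzero, it is the algebra of a quotient graph of $\Lambda$, and so has the form $A_O$. An orbit meeting $O$ in fewer than $N$ points would give a representation of dimension less than $N$, so (A1) holds. Let $Y\subseteq O$ be nonempty, compact and invariant. Then $A_Y$ is a unital quotient by a gauge-invariant ideal, so it is the algebra of a finite quotient graph. It therefore maps onto some $M_{n_T}(C(\TT^{\ell_T}))$, and (A2) holds. Proposition~\ref{prop.two} gives $sr(B/D)\le2$.
\end{proof}

\section{Stable rank one}\label{sec.one}

Consider the following conditions on a separable $C^*$-algebra $A$:
\begin{enumerate}
\item[(F)] every quotient of $A$ is stably finite;
\item[(K)] $K_0(I)\to K_0(A)$ is injective for every ideal $I$ of $A$.
\end{enumerate}
Condition (K) is equivalent to surjectivity of every $K_1(A)\to K_1(A/I)$. In its first form it passes to ideals and to Morita equivalent algebras, hence to hereditary subalgebras. In its second form it passes to quotients. For unital $A$ it implies that if $x$ is invertible in $A/I$, then some $x\oplus1_n$ lifts to an invertible matrix over $A$.

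We also use a standard observation. For $x$ in a unital algebra $A$ and $\varepsilon>0$,
\begin{equation}\label{eq.dist}
\big(x+\overline{A(\varepsilon-|x|)_+}\big)\cap A^{-1}\ne\emptyset\quad\Longrightarrow\quad\operatorname{dist}(x,A^{-1})\le\varepsilon.
\end{equation}
Indeed, if $x'$ lies in the intersection and $g(t)=(t-\varepsilon)_+/t$, then the invertible elements $x'(g(|x|)+\delta)$ converge to $xg(|x|)$ as $\delta\searrow0$.

\begin{lemma}\label{lem.comm}
A commutative $C^*$-algebra $C_0(\Omega)$ satisfying \textup{(K)} has stable rank one.
\end{lemma}
\begin{proof}
Let $f\in C(\Omega\cup\{\infty\})$ and $0<\varepsilon<|f(\infty)|$, and put $Y=\{|f|\ge\varepsilon\}$. By (K), some $f|_Y\oplus1_n$ extends to an invertible matrix function. Its determinant is invertible and agrees with $f$ on $Y$. Now apply \eqref{eq.dist}.
\end{proof}

The next lemma finds a tower under a positive element, at least over some ideal. It is what allows for ideals that are not gauge invariant. We use \cite[Theorem~3.2]{SW}: the formula
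\[
\pi_{x,\chi}(f)\delta_y=\sum_{(y',g,y)\in G}\chi^gf(y',g,y)\delta_{y'}\qquad(x\in X,\ \chi\in\TT^k)
\]
defines irreducible representations of $C^*(G)$ on $\ell^2(Gx)$; their kernels exhaust the primitive ideals; and $\ker\pi_{x,\chi}$ depends only on $\overline{Gx}$ and $\chi$.

\begin{lemma}\label{lem.baire}
Let $U\subseteq X$ be compact and open, and let $B$ be a quotient of $A_U$ with no nonzero commutative hereditary subalgebra. Let $b\in B$ be positive and nonzero. Then there are a tower in $U$, with base $V$ and union of levels $O$, a nonzero ideal $J$ of $B$ contained in the ideal generated by $1_V$, and an element $z\in\overline{bB}1_O$, such that $(z^*z-1_O)J=0$.
\end{lemma}
\begin{proof}
Let $P$ be a primitive ideal of $B$ with $b\notin P$. It is induced by some $\pi=\pi_{x,\chi}$. Put $Y=\overline{Gx}$. For each bisection, the set of points of $Y$ that it fixes is closed, and so has nowhere dense boundary in $Y$. The points with dense orbit are comeagre in $Y$. So we may choose $x$ such that $Gx$ misses all of these boundaries.

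Now a bisection that fixes $y\in Gx$ fixes a neighbourhood of $y$ in $Y$. For $y\in Gx\cap U$ and $c\in B$ it follows that
\[
\big\|\pi(1_Vc1_V)-\langle\pi(c)\delta_y,\delta_y\rangle\pi(1_V)\big\|\to0
\]
as the compact open set $V$ shrinks to $y$: this is clear for bisections of constant degree, and these span a dense subspace. Take $c=b$, and $y$ with $\langle\pi(b)\delta_y,\delta_y\rangle>0$. We find a compact open $V\subseteq U$ and a rational $t>0$ such that $P$ belongs to
\[
\Omega_{V,t}:=\{P'\in\operatorname{Prim}B:1_V\notin P'\text{ and }\|(t1_Vb1_V-1_V)+P'\|\le1/2\}.
\]

These countably many locally closed sets cover the nonempty open set $\{P:b\notin P\}$. As $\operatorname{Prim}B$ is a Baire space, some $\Omega_{V_0,t}$ contains the primitive spectrum of a nonzero ideal $J_0$. Put $e_0=1_{V_0}$ and $f(\lambda)=\max\{\lambda,1/2\}^{-1/2}$. Then $z_0=(tb)^{1/2}e_0f(te_0be_0)$ satisfies $(z_0^*z_0-e_0)J_0=0$.

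The nonzero algebra $e_0J_0e_0$ has no nonzero commutative hereditary subalgebra, so it is not subhomogeneous. Hence there is a representation $\pi_{x,\chi}$ of $B$ that is nonzero on $J_0$ and for which $|Gx\cap V_0|\ge N$. Choose a tower in $V_0$ whose base $V$ meets $Gx$, and let $O$ be the union of its levels. Let $J$ be the intersection of $J_0$ with the ideal generated by $1_V$. It is nonzero because primitive ideals are prime. Take $z=z_01_O$.
\end{proof}

\begin{thm}\label{thm.one}
Let $\Lambda$ be a row-finite, locally convex $k$-graph. Then $sr(C^*(\Lambda))=1$ if and only if $C^*(\Lambda)$ satisfies \textup{(F)} and \textup{(K)}. The same holds for every algebra $A_O$ as in Section~\ref{sec.gpd}.
\end{thm}
\begin{proof}
Stable rank one implies (F). It also implies (K): an invertible matrix over a quotient can be approximated by images of invertible matrices, so its class lifts.

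For the converse, $A_O$ is an inductive limit of corners $A_U$ with $U$ compact and open, and these inherit (F) and (K). So we work with $A=A_U$. Fix $x\in A$ and $\varepsilon>0$, and put
\[
a=(\varepsilon-|x|)_+,\qquad b=(\varepsilon-|x^*|)_+,\qquad\Mm=\overline{bAa}.
\]
Note that $bx=xa$. By \eqref{eq.dist}, it suffices to show that $x+\Mm$ contains an invertible element. Suppose that it does not.

An element that is invertible modulo the closed union of a chain of ideals is invertible modulo one of them. So there is an ideal that is maximal among those modulo which $x+\Mm$ contains no invertible element. Let $B$ be the quotient by this ideal. We keep the names $x,a,b$ for the images, and now put $\Mm=\overline{bBa}$. Then $x+\Mm$ contains no invertible element of $B$, but contains one modulo each nonzero ideal of $B$. Also $b\ne0$, for otherwise $x$ would be right invertible, and hence invertible by (F).

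\emph{Step 1: for every nonzero ideal $J$ of $B$, there is an invertible matrix}
\begin{equation}\label{eq.M}
M=\begin{pmatrix}x'&l\\m&1+\kappa\end{pmatrix}\in M_{1+n}(B),\qquad x'\in x+\Mm,
\end{equation}
\emph{with entries $l_i\in\overline{bJ}$, $m_i\in\overline{Ja}$ and $\kappa_{ij}\in J$.}

Choose $x'\in x+\Mm$ invertible modulo $J$. For small $\delta\in(0,\varepsilon)$, the elements $a'=(\delta-|x'|)_+$ and $b'=(\delta-|x'^*|)_+$ lie in $J$. The algebra $\her(a)$ is an ideal of $C^*(1,|x|)+\her(a)$, and modulo this ideal $x'^*x'=x^*x\ge\varepsilon^2$. So $a'\in\her(a)$, and likewise $b'\in\her(b)$. The matrix
\[
M_0=\begin{pmatrix}x'&b'\\-a'&x'^*\end{pmatrix}
\]
is invertible, since $M_0^*M_0$ and $M_0M_0^*$ are diagonal and invertible. By (K), some $u\in GL_n(B)$ is congruent to $x'^*\oplus1_{n-1}$ modulo $J$. Take $M=(1\oplus u^{-1})(M_0\oplus1_{n-1})$.

\emph{Step 2: Lemma~\ref{lem.baire} applies.} Suppose that $B$ has a nonzero commutative hereditary subalgebra. By Lemma~\ref{lem.comm} and stable isomorphism \cite{Br77}, the ideal $J$ that it generates has stable rank one. We can then perturb $\kappa$ in \eqref{eq.M} to make $1+\kappa$ invertible. The Schur complement $x'-l(1+\kappa)^{-1}m$ is an invertible element of $x+\Mm$, a contradiction.

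So let $V,O,J,z$ be as in Lemma~\ref{lem.baire}, and put $e=1_V$. The set $O$ satisfies (A1) because it is a union of levels. It satisfies (A2) by (F), since each $A_Y$ is a corner of a quotient of $A$. Given $l\in\overline{bJe}$ and $\delta>0$, apply Proposition~\ref{prop.small} to a lift of $z^*l$ in $A_O1_V$, and multiply the resulting $w$ on the left by $z$. This gives $v$ with
\begin{equation}\label{eq.v}
v\in\overline{bB}e,\qquad(v^*v-e)J=0,\qquad\|v^*l\|<\delta.
\end{equation}

\emph{Step 3: we can arrange in \eqref{eq.M} that}
\begin{equation}\label{eq.supp}
l_i\in\overline{bJe},\qquad m_i\in\overline{eJa},\qquad\kappa_{ij}\in eJe.
\end{equation}
The span of $JeJ$ is dense in $J$. So $M_n(J)$ has an approximate unit of elements $c^*c$, where $c$ is a rectangular matrix over $eJ$ (see \cite{Br77}). Put $R=1\oplus c$. Far enough along the approximate unit, $1+(M-1)R^*R$ is close to $M$, and so is invertible. Hence
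\[
1+R(M-1)R^*=\begin{pmatrix}x'&lc^*\\cm&1+c\kappa c^*\end{pmatrix}
\]
is invertible too. It has the required form.

\emph{Step 4: elimination.} Take an invertible matrix \eqref{eq.M} satisfying \eqref{eq.supp}, with $n$ minimal. Then $n\ge1$, because $x+\Mm$ contains no invertible element. Choose $\eta>0$ such that perturbations of $M$ of norm at most $\eta$ are invertible. Choose a positive contraction $u\in eJe$ with $\|\kappa_{nn}u-\kappa_{nn}\|<1/2$. Choose $v$ as in \eqref{eq.v}, with $\|\kappa_{nn}\|\,\|v^*l_n\|<\eta/2$.

Since $\|vu\|\le1$, we may replace $l_n$ by $l_n+\eta vu\in\overline{bJe}$. Now add $\theta$ times the first row to the last, where $\theta=-\eta^{-1}\kappa_{nn}v^*\in\overline{eJb}$. This preserves invertibility. It also preserves \eqref{eq.supp}, because $bx=xa$ gives $\theta x'\in\overline{eJa}$. The last diagonal entry becomes
\[
1+(\kappa_{nn}-\kappa_{nn}u)-\eta^{-1}\kappa_{nn}v^*l_n,
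\]
which is within distance less than $1$ of the identity. So it has an inverse in $1+eJe$. The Schur complement of this entry is an invertible matrix of the form \eqref{eq.M}, satisfying \eqref{eq.supp}, with $n-1$ in place of $n$. This contradicts minimality.
\end{proof}

The simple case overlaps with the work on minimal groupoids cited in the introduction. We record it because it extends \cite[Proposition~4.1]{PSS}.

\begin{cor}
Suppose that $C^*(\Lambda)$ is simple. If it is stably finite, then its stable rank is $1$. Otherwise its stable rank is $\infty$ if $\Lambda^0$ is finite, and $2$ if $\Lambda^0$ is infinite.
\end{cor}
\begin{proof}
Condition (K) is automatic, and the only possible finite tail is $\Lambda^0$. Apply Theorems~\ref{thm.PSS}, \ref{thm.general} and~\ref{thm.one}.
\end{proof}

\section{Examples}\label{sec.ex}

\begin{example}
For three families of two-vertex $2$-graphs, \cite[Remark~5.4]{PSS} leaves the stable rank as either $2$ or $3$. Each has a cycle with an entrance, and a single finite tail $T=\{v\}$, with $n_T=1$ and $\ell_T=2$. So the stable rank is $2$.
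\end{example}

\begin{example}
Let $E$ be the directed graph with one loop at $v$, two loops at $u$, and an edge from $u$ to $v$. Let $\Lambda$ be the product of $k$ copies of its path category. The only finite tail is $T=\{(v,\dots,v)\}$, with $n_T=1$ and $\ell_T=k$. Hence
\[
sr(C^*(E)^{\otimes k})=\max\{2,\lfloor k/2\rfloor+1\},
\]
although this algebra has a purely infinite ideal.
\end{example}

\begin{example}\label{ex.K}
Let $\Gamma$ be a rank-two Bratteli diagram whose algebra $B$ is Morita equivalent to a Bunce--Deddens algebra \cite{PRRS}. Let $\Lambda$ be the product of $\Gamma$ with a single loop, so that $C^*(\Lambda)\cong C(\TT,B)$. There are no finite tails, and (F) holds. Evaluation at two points of $\TT$ maps $K_1(C(\TT,B))$ onto the diagonal of $K_1(B)\oplus K_1(B)=\ZZ^2$, so (K) fails. Thus $sr(C^*(\Lambda))=2$. If instead $B$ is AF, then $C(\TT,B)$ is a limit of circle algebras and has stable rank one.
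\end{example}

\end{document}
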